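\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Lyapunov stability for general Hamiltonians]{Lyapunov stability for contact-type Hamilton--Jacobi equations with general Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Yan obtained sufficient conditions for the exponential stability of stationary viscosity solutions of $u_t+H(x,Du,u)=0$ on a compact manifold, assuming that $H=G(x,p)+W(x,u)$ with $G$ convex in $p$. We remove both the separated structure and the convexity: a stationary solution is exponentially stable if $\partial_uH$ has positive integral against every generalized Mather measure. For convex Hamiltonians we bound the optimal rate from both sides. Under a condition that holds in the separated and in the strictly convex case, both bounds equal the left derivative of a perturbed critical value. Examples show that, in general, the sign of this derivative implies neither stability nor instability. Finally, for continuous coercive Hamiltonians that are Lipschitz in $u$, we give a necessary and sufficient condition for asymptotic stability, which includes the critical case. Under a linear lower bound in $p$, we also characterize global asymptotic stability.
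\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. This paper concerns the Cauchy problem
\begin{equation}\label{ee}\tag{eHJ}
u_t+H(x,Du,u)=0\quad\text{in }M\times(0,+\infty),\qquad u(\cdot,0)=\varphi\in C(M),
\end{equation}
and the stability of its equilibria, which solve
\begin{equation}\label{se}\tag{sHJ}
H(x,Du,u)=0\quad\text{in }M.
\end{equation}
Equations are meant in the viscosity sense. We require no monotonicity in $u$. Our only standing assumption is the following.
\begin{itemize}
\item[(A1)] $H\in C(T^*M\times\R)$, $\inf_{x}H(x,p,0)\to+\infty$ as $|p|\to+\infty$, and there is $\Lambda>0$ such that $|H(x,p,u)-H(x,p,u')|\leq\Lambda|u-u'|$ for all $x,p,u,u'$.
\end{itemize}
We write $T_t\varphi$ for the solution of \eqref{ee} at time $t$, and $u_-$ for a solution of \eqref{se}.

\begin{defn}
The solution $u_-$ is Lyapunov stable if $\sup_{t\geq0}\|T_t\varphi-u_-\|_\infty\to0$ as $\|\varphi-u_-\|_\infty\to0$, and Lyapunov unstable otherwise. Its basin is the set of all $\varphi$ such that $T_t\varphi\to u_-$ uniformly. A Lyapunov stable solution is asymptotically stable if its basin is a neighborhood of it, and globally asymptotically stable if its basin is $C(M)$. We call $u_-$ exponentially stable with exponent $\lambda>0$ if there are $C,\Delta>0$ such that
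\[\|T_t\varphi-u_-\|_\infty\leq Ce^{-\lambda t}\|\varphi-u_-\|_\infty\quad\text{whenever }t\geq0\text{ and }\|\varphi-u_-\|_\infty\leq\Delta.\]
\end{defn}

Set $H_-(x,p):=H(x,p,u_-(x))$. Let $c(\ep)$ be the critical value of $H(x,p,u_-(x)+\ep)$, that is, the unique constant \cite{LPV} for which
\begin{equation}\label{cell}
H(x,Dw,u_-(x)+\ep)=c(\ep)\quad\text{in }M
\end{equation}
has a solution. Thus $c(0)=0$ and $|c(\ep)|\leq\Lambda|\ep|$.

For $C^3$ Tonelli Hamiltonians, Ruan, Wang and Yan \cite{RWY} proved that $u_-$ attracts nearby data exponentially fast if $\partial_uH$ has positive integral against all Mather measures associated with $u_-$. They also proved instability if one such integral is negative. Ni and Yan \cite{NY} removed the smoothness and the strict convexity for Hamiltonians of the form
\begin{equation}\label{sep}
H(x,p,u)=G(x,p)+W(x,u),
\end{equation}
with $G$ convex in $p$ and $\partial_uW$ continuous. Their main result \cite[Theorem 1.3]{NY} gives exponential convergence under any of three equivalent conditions:
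\begin{itemize}
\item[(a)] $\int\partial_uW(x,u_-(x))\,d\mu>0$ for every Mather measure $\mu$ of $H_-$;
\item[(b)] $H_-(x,Dw)-\zeta\,\partial_uW(x,u_-(x))\leq-\eta$ a.e., for some $\zeta,\eta>0$ and some Lipschitz function $w$;
\item[(c)] the left derivative $D^-c(0)$ is positive.
\end{itemize}
They also show that $D^-c(0)<0$ implies instability, and they leave general Hamiltonians open. Afterwards, Jin, Yan and Zhao \cite{JYZ} identified the optimal rate in the smooth Tonelli setting. For Tonelli Hamiltonians of the form $\lambda(x)u+h(x,p)$, they also determined when an asymptotically stable solution exists.

Outside the class considered in \cite{NY}, the three conditions behave differently. Suitably formulated, (a) remains sufficient without \eqref{sep} and without convexity, and (b) remains sufficient for all convex Hamiltonians. Condition (c) is no longer sufficient if either hypothesis is dropped. To state these results we introduce two more assumptions.
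\begin{itemize}
\item[(A2)] $\partial_uH$ exists and is continuous, and $H$ is Lipschitz in $p$, uniformly on compact subsets of $T^*M\times\R$.
\item[(A3)] $H$ is convex in $p$.
\end{itemize}
The Lipschitz condition in (A2) is automatic under (A1) and (A3). Put
\[A(x,p):=\partial_uH(x,p,u_-(x)),\qquad a(x):=A(x,Du_-(x)).\]
The function $a$ is defined almost everywhere and is in general discontinuous. Let $\partial_pH_-$ be the Clarke gradient of $H_-$ in $p$, and let $\mathcal G$ be the closure of $\{(x,p,v):v\in\partial_pH_-(x,p)\}$. The closure adds nothing if $H$ is convex in $p$ or of class $C^1$. Consider the compact set
\[K:=\{(x,p,v)\in\mathcal G:\ p\in\partial_{\rm C}u_-(x),\ H_-(x,p)=0\},\]
where $\partial_{\rm C}u_-$ is the Clarke gradient of $u_-$.

\begin{defn}
A generalized Mather measure is a Borel probability measure $\nu$ on $K$ such that
\begin{equation}\label{closed}
\int_K\langle p,v\rangle\,d\nu=0\qquad\text{and}\qquad\int_K\langle D\phi(x),v\rangle\,d\nu=0\quad\text{for all }\phi\in C^1(M).
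\end{equation}
We denote the set of these measures by $\Mm$, and put $\ul\lambda:=\min_{\nu\in\Mm}\int_KA\,d\nu$.
\end{defn}

The identities \eqref{closed} are those of the nonconvex Mather measures of Cagnetti, Gomes and Tran \cite{CGT}. We shall see that $\Mm$ is nonempty. Under (A3), $\langle p,v\rangle$ equals the Lagrangian of $H_-$ on $K$, so each $\nu\in\Mm$ projects to a usual Mather measure on $TM$.

\begin{thm}\label{thm1}
Assume {\rm (A1)--(A2)}.
\begin{itemize}
\item[(1)] If $\ul\lambda>0$, then $u_-$ is exponentially stable with every exponent $\lambda\in(0,\ul\lambda)$.
\item[(2)] If $\int_KA\,d\nu<0$ for all $\nu\in\Mm$, then $u_-$ is Lyapunov unstable.
\item[(3)] If $H$ and $u_-$ are of class $C^2$, then $u_-$ is not exponentially stable with any exponent $\lambda>\ul\lambda$.
\end{itemize}
\end{thm}

For example, let $H$ be $C^1$. Suppose that on $\{H=0\}$ one has $\langle p,D_pH\rangle>0$ where $p\neq0$, and $\partial_uH>0$ where $p=0$. Then every $\nu\in\Mm$ is carried by $\{p=0\}$, so every solution of \eqref{se} is exponentially stable.

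In the convex case we obtain two-sided bounds with no smoothness. For $(x,p,v)\in K$ let
\[P(x,v):=\{q\in T^*_xM:\ H_-(x,q)=0,\ v\in\partial_pH_-(x,q)\},\]
which is a compact convex set containing $p$. Define
\begin{align*}
\lambda_*&:=\sup_{\zeta>0}\ \sup_{w\in\Lip(M)}\ \essinf_{x\in M}\Big(a(x)-\frac{H_-(x,Dw(x))}{\zeta}\Big),\\
\ol\lambda&:=\inf_{\nu\in\Mm}\int_K\max_{q\in P(x,v)}A(x,q)\,d\nu.
\end{align*}
For Hamiltonians of the form \eqref{sep}, the inequality $\lambda_*>0$ is exactly (b).

\begin{thm}\label{thm2}
Assume {\rm (A1)--(A3)}. Then
\begin{equation}\label{chain}
\ul\lambda\leq\lambda_*\leq\liminf_{\ep\to0^-}\frac{c(\ep)}{\ep}\leq\limsup_{\ep\to0^-}\frac{c(\ep)}{\ep}\leq\ol\lambda,
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(1)] If $\lambda_*>0$, then $u_-$ is exponentially stable with every exponent $\lambda\in(0,\lambda_*)$.
\item[(2)] If $u_-$ is exponentially stable, then every $\varphi<u_-$ in its basin satisfies
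\[\liminf_{t\to+\infty}\frac{\ln\|T_t\varphi-u_-\|_\infty}{t}\geq-\ol\lambda.\]
\item[(3)] If $\ol\lambda<0$, then there is $\Delta>0$ such that $\limsup_{t\to+\infty}\|T_t\varphi-u_-\|_\infty\geq\Delta$ for every $\varphi<u_-$. In particular, $u_-$ is Lyapunov unstable.
\end{itemize}
\end{thm}

All the quantities in \eqref{chain} coincide under the following condition.
\begin{itemize}
\item[(A4)] For each $x\in M$, the function $A(x,\cdot)$ is constant on every line segment contained in $\{p:H_-(x,p)=0\}$.
\end{itemize}
It holds under \eqref{sep}, because $A$ is then independent of $p$. It also holds if $H$ is strictly convex in $p$, or a strictly increasing function of $|p|$, because there are then no such segments.

\begin{cor}\label{cor}
Assume {\rm (A1)--(A4)}. Then $D^-c(0)$ exists and equals $\ul\lambda=\lambda_*=\ol\lambda$. The solution $u_-$ is exponentially stable if and only if $D^-c(0)>0$. In that case,
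\[\limsup_{t\to+\infty}\frac{\ln\|T_t\varphi-u_-\|_\infty}{t}\leq-D^-c(0)\]
for every $\varphi$ in the basin. If in addition $\varphi<u_-$, the limit exists and equals $-D^-c(0)$. If $D^-c(0)<0$, then $u_-$ is Lyapunov unstable.
\end{cor}

One might expect Corollary \ref{cor} to hold under (A1)--(A2) alone. However, neither (A3) nor (A4) can be omitted.

\begin{prop}\label{ex}
On the circle there are Hamiltonians satisfying {\rm (A1)--(A2)}, with stationary solution $u_-=0$, of each of the following kinds.
\begin{itemize}
\item[(1)] $H$ is $C^\infty$ and convex in $p$, $c'(0)>0$, and $u_-$ is Lyapunov unstable.
\item[(2)] $H$ is real analytic and of the form \eqref{sep} with $G$ nonconvex, $c'(0)>0$, and $u_-$ is Lyapunov unstable.
\item[(3)] $H_1$ and $H_2$ are convex in $p$ and have the same derivative in $u$, the same set $K$ and the same sets $P(x,v)$. The solution $u_-$ is exponentially stable for $H_1$ and Lyapunov unstable for $H_2$. Moreover, for $H_1$ one has $c(\ep)/\ep<-1/2$ for all small $\ep<0$.
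\end{itemize}
\end{prop}

Thus neither $D^-c(0)$ nor the averages of $\partial_uH$ against Mather measures decide stability in general. Even for Tonelli Hamiltonians, they give no answer in the critical case $D^-c(0)=0$. We obtain a complete criterion by letting the last argument of $H$ in \eqref{cell} depend on the unknown. Consider
\begin{equation}\label{Hc}
H(x,Dw,w)=c\quad\text{in }M,
\end{equation}
and define
\[\hat c(\ep):=\begin{cases}
\inf\{c:\ \eqref{Hc}\text{ has a subsolution }w\text{ with }\max(w-u_-)=\ep\},&\ep>0,\\
\sup\{c:\ \eqref{Hc}\text{ has a supersolution }w\text{ with }\min(w-u_-)=\ep\},&\ep<0.
\end{cases}\]
Here and below, subsolutions are bounded and upper semicontinuous, and supersolutions are bounded and lower semicontinuous. The next two theorems need neither convexity nor differentiability.

\begin{thm}\label{thm3}
Assume {\rm (A1)}. Then $u_-$ is asymptotically stable if and only if $\ep\,\hat c(\ep)>0$ for all sufficiently small $\ep\neq0$.
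\end{thm}

\begin{thm}\label{thm4}
Assume {\rm (A1)}, and that $H(x,p,0)\geq\alpha|p|-C_0$ for some $\alpha,C_0>0$. Then the following are equivalent:
\begin{itemize}
\item[(1)] $u_-$ is globally asymptotically stable;
\item[(2)] $\ep\,\hat c(\ep)>0$ for all $\ep\neq0$;
\item[(3)] $u_-$ is asymptotically stable and \eqref{se} has no Lyapunov unstable solution.
\end{itemize}
In particular, if every solution of \eqref{se} is asymptotically stable, then there is at most one solution, and it is globally asymptotically stable.
\end{thm}

The growth condition follows from (A1) and (A3). Hence Theorem \ref{thm4} extends the global result \cite[Theorem 1.7]{NY}, which assumes \eqref{sep}, convexity, and condition (b) at every subsolution. Two questions remain open. We have no general formula for the optimal exponent outside the settings of Theorem \ref{thm1} (3) and Corollary \ref{cor}, and we do not characterize Lyapunov stability without attraction.

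The proofs in \cite{RWY,NY} follow minimizing curves. When $\partial_uH$ depends on $p$, such a curve need not determine the momentum at which $\partial_uH$ is evaluated, and without convexity these curves are not available. We use barriers of the form $u_-\pm\delta e^{-\lambda t-\psi}$ instead. Smooth barriers of this kind were used on the circle by Xu, Yan and Zhao \cite{XYZ}. Here $\psi$ is only Lipschitz, and the discontinuity of $a$ is handled by a blow-up argument. Theorem \ref{thm3} is in the spirit of the relation between the maximum principle and strict supersolutions in \cite{BCPR}. Theorem \ref{thm4} is modeled on the existence of an unstable equilibrium between two stable ones in order-preserving systems \cite{Ma,DH}. Its proof uses an invariant hypersurface, as in \cite{Ta}, and Schauder's theorem for the stationary equation, as in \cite{JMT}. Our semigroup, however, need not be compact or strongly order-preserving.

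\subsection*{Notation}
We write $\Lip(M)$ for the space of Lipschitz functions on $M$, and $D^+w$, $D^-w$ for the super- and subdifferential of a function $w$ on $M$. Inequalities between functions hold at every point. The letter $C$ denotes a positive constant that may change from line to line. Under (A2), $\omega$ is a modulus of continuity of $\partial_uH$ on a compact set containing all the arguments under consideration, so that
\begin{equation}\label{taylor}
|H(x,p,u_-(x)+r)-H_-(x,p)-rA(x,p)|\leq|r|\,\omega(|r|).
\end{equation}

\subsection*{Organization}
Section \ref{Sec2} contains preliminary material. Theorem \ref{thm1} is proved in Section \ref{Sec3}. Section \ref{Sec4} treats Theorem \ref{thm2}, Corollary \ref{cor} and Proposition \ref{ex}. Theorems \ref{thm3} and \ref{thm4} are proved in Section \ref{Sec5}, which is independent of Sections \ref{Sec3} and \ref{Sec4}.

\section{Preliminaries}\label{Sec2}

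We use the standard theory of coercive equations, including Perron's method and stability under half-relaxed limits; see \cite{B,I}. By coercivity, subsolutions of \eqref{Hc} are Lipschitz, with a constant depending only on $H$, $c$ and their sup norm. The next statement is also standard. It rests on comparison when one of the two functions is Lipschitz, which does not require convexity; see \cite{B}, and \cite[Section 2]{IWWY} for the argument on a manifold.

\begin{prop}\label{comp}
Assume {\rm (A1)}. For each $\varphi\in C(M)$, problem \eqref{ee} has a unique continuous solution. It is locally Lipschitz on $M\times[0,+\infty)$ if $\varphi\in\Lip(M)$. A subsolution $w$ with $w(\cdot,0)\leq\varphi$ satisfies $w(\cdot,t)\leq T_t\varphi$, and the reverse statement holds for supersolutions. In particular, $T_t$ is an order-preserving semigroup and
\begin{equation}\label{gap}
re^{-\Lambda t}\leq T_t(\varphi+r)-T_t\varphi\leq re^{\Lambda t}\quad\text{for all }r,t\geq0.
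\end{equation}
\end{prop}

The following lemma is obtained by mollification and a partition of unity.

\begin{lem}\cite[Section 8]{FM}.\label{smooth}
Let $w$ be a locally Lipschitz function on a manifold $X$. There are smooth functions $w^n\to w$ locally uniformly, with locally uniformly bounded gradients, that have the following property. If $F\in C(T^*X)$ is convex on fibers and $F(y,Dw)\leq0$ a.e., then $F(y,Dw^n)\leq o(1)$ locally uniformly. In particular, $w$ is then a viscosity subsolution of $F=0$.
\end{lem}

\begin{lem}\label{env}
Assume {\rm (A1)} and {\rm (A3)}. Let $\varphi\in\Lip(M)$ and suppose that $T_t\varphi$ is uniformly bounded. Then $w(x,t):=\inf_{s\geq t}T_s\varphi(x)$ is Lipschitz on $M\times(0,+\infty)$, and
\[w_t+H(x,Dw,w)\leq0\quad\text{and}\quad H(x,Dw,w)\leq0\quad\text{a.e.}\]
\end{lem}
\begin{proof}
A minimum of finitely many time translates of $T_t\varphi$ is an a.e.\ subsolution of the evolution equation, hence a viscosity subsolution. The function $w$ is a decreasing limit of such minima, so it is a subsolution as well. It is nondecreasing in $t$, so every element $(p,\tau)$ of its superdifferential satisfies $0\leq\tau\leq-H(x,p,w)$. By coercivity the superdifferentials are uniformly bounded. Therefore $w$ is Lipschitz, and both inequalities hold wherever it is differentiable.
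\end{proof}

We finally record the form of our barriers.

\begin{lem}\label{bar}
Assume {\rm (A1)}. Let $\psi\in\Lip(M)$ and $\lambda,\delta_0>0$. Suppose that for every $\delta\in(0,\delta_0]$ the function $z=\delta e^{-\psi}$ satisfies, in the viscosity sense,
\begin{equation}\label{barrier}
H(x,D(u_-+z),u_-+z)\geq\lambda z,\qquad H(x,D(u_--z),u_--z)\leq-\lambda z.
\end{equation}
Then $u_-$ is exponentially stable with exponent $\lambda$.
\end{lem}
\begin{proof}
For $\delta\leq\delta_0$, the functions $u_-\pm\delta e^{-\lambda t-\psi}$ are a supersolution and a subsolution of the evolution equation. If $\delta:=e^{\max\psi}\|\varphi-u_-\|_\infty\leq\delta_0$, they enclose $\varphi$ at $t=0$. Proposition \ref{comp} gives
\[\|T_t\varphi-u_-\|_\infty\leq e^{\max\psi-\min\psi}e^{-\lambda t}\|\varphi-u_-\|_\infty.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{Sec3}

In this section we assume (A1)--(A2). The set $K$ is nonempty, since it has a point over each point of differentiability of $u_-$. Until $\Mm$ is shown to be nonempty, we use the convention $\min\emptyset=+\infty$. For $\phi\in C^1(M)$ and $N\in\R$, write
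\begin{equation}\label{qpsi}
q(x,p):=D\phi(x)-Np,\qquad\psi:=\phi-Nu_-.
\end{equation}

\begin{lem}\label{dual}
For every $B\in C(K)$,
\[\sup_{\phi,N}\ \min_K\big(B-\langle q,v\rangle\big)=\min_{\nu\in\Mm}\int_KB\,d\nu.\]
\end{lem}
\begin{proof}
The integral $\int_K(B-\langle q,v\rangle)\,d\nu$ is affine in $(\phi,N)$. It is also affine and continuous in $\nu$ on the compact convex set of probability measures on $K$. Its minimum over $\nu$ is $\min_K(B-\langle q,v\rangle)$. Its supremum over $(\phi,N)$ is $\int_KB\,d\nu$ if $\nu\in\Mm$, and $+\infty$ otherwise. The claim follows from the minimax theorem \cite{Si}.
\end{proof}

\begin{lem}\label{expand}
Fix $\phi$ and $N$, and suppose that $\lambda<A-\langle q,v\rangle<\lambda'$ on $K$. Set
\[F_r(x,p):=\frac1r H\big(x,p-rq(x,p),u_-(x)+r\big).\]
There is $r_0>0$ such that, for all $0<|r|\leq r_0$, $x\in M$ and $p\in\partial_{\rm C}u_-(x)$,
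\begin{itemize}
\item[(1)] $F_r(x,p)\geq\lambda$ if $rH_-(x,p)\geq0$;
\item[(2)] $F_r(x,p)\leq\lambda'$ if $rH_-(x,p)\leq0$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{taylor} and the mean value theorem for Lipschitz functions \cite[Theorem 2.3.7]{C}, there are $\theta\in[0,1]$ and $v\in\partial_pH_-(x,p-\theta rq)$ such that
\[F_r(x,p)=\frac{H_-(x,p)}{r}+A(x,p)-\langle q,v\rangle+o(1)\quad\text{as }r\to0.\]
Here $p$, $q$ and $v$ are bounded, and the error is uniform. Suppose that (1) fails along a sequence $(x_n,p_n,r_n)$ with $r_n\to0$, and let $v_n$ be the corresponding vectors. Then $0\leq H_-(x_n,p_n)/r_n\leq C$, so $H_-(x_n,p_n)\to0$. Any limit point of $(x_n,p_n,v_n)$ therefore lies in $K$ and satisfies $A-\langle q,v\rangle\leq\lambda$, a contradiction. Reversing the inequalities proves (2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Let $\psi$ be as in \eqref{qpsi}, and let $r(x)=\pm\delta e^{-\psi(x)}$. The function $u_-+r$ is obtained by substituting $s=u_-(x)$ into the $C^1$ function $s\pm\delta e^{Ns-\phi(x)}$. For small $\delta$, the latter has positive derivative in $s$ on the range of $u_-$. Hence
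\begin{equation}\label{rule}
D^+(u_-+r)(x)=\{p-r(x)q(x,p):\ p\in D^+u_-(x)\},
\end{equation}
and the same formula holds for $D^-$. Recall that $D^\pm u_-(x)\subset\partial_{\rm C}u_-(x)$, that $H_-(x,\cdot)\leq0$ on $D^+u_-(x)$, and that $H_-(x,\cdot)\geq0$ on $D^-u_-(x)$.

\medskip
\noindent{\bf Step 1.} Let $0<\lambda<\ul\lambda$. By Lemma \ref{dual}, we can choose $\phi$ and $N$ with $A-\langle q,v\rangle>\lambda$ on $K$. Let $z=\delta e^{-\psi}$ with $\delta$ small. Apply Lemma \ref{expand} (1) first with $r=z(x)$ and $p\in D^-u_-(x)$, and then with $r=-z(x)$ and $p\in D^+u_-(x)$. By \eqref{rule}, this gives the two inequalities in \eqref{barrier}. Lemma \ref{bar} proves (1).

By \eqref{gap}, no exponent can exceed $\Lambda$. Thus $\ul\lambda\leq\Lambda$, and $\Mm$ is nonempty.

\medskip
\noindent{\bf Step 2.} Assume the hypothesis of (2). Apply Lemma \ref{dual} to $B=-A$, and change the signs of $\phi$ and $N$. We obtain $A-\langle q,v\rangle<\lambda'$ on $K$ for some $\lambda'<0$. By Lemma \ref{expand} (2) and \eqref{rule}, there is $\delta_0>0$ such that $u_-+\delta e^{|\lambda'|t-\psi}$ is a subsolution of the evolution equation as long as $\delta e^{|\lambda'|t}\leq\delta_0$. For every $\delta\in(0,\delta_0)$ there is therefore a time $t$ at which $T_t(u_-+\delta e^{-\psi})\geq u_-+\delta_0e^{-\psi}$. This proves (2).

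\medskip
\noindent{\bf Step 3.} Let $H$ and $u_-$ be $C^2$, and let $\Theta_t$ be the flow of the $C^1$ vector field $V(x):=D_pH_-(x,Du_-(x))$. Then $K=\{(x,Du_-(x),V(x)):x\in M\}$. By \eqref{closed}, a measure attaining $\ul\lambda$ projects to a $\Theta_t$-invariant measure $\mu$ on $M$ with $\int a\,d\mu=\ul\lambda$.

The function $Z^\delta:=(T_t(u_-+\delta)-u_-)/\delta$ lies between $e^{-\Lambda t}$ and $e^{\Lambda t}$, and solves
\[Z_t+\delta^{-1}H(x,Du_-+\delta DZ,u_-+\delta Z)=0.\]
Its half-relaxed limits as $\delta\to0^+$ are a subsolution and a supersolution of $Z_t+\langle DZ,V\rangle+aZ=0$ with initial value $1$. By comparison for this linear equation,
\[Z^\delta(x,t)\to Z(x,t):=\exp\Big(-\int_0^ta(\Theta_{-s}x)\,ds\Big).\]
We have $\int\ln Z(\cdot,t)\,d\mu=-\ul\lambda t$. Exponential stability with exponent $\lambda$ implies $Z\leq Ce^{-\lambda t}$, and hence $\lambda\leq\ul\lambda$. This proves (3).\qed

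\section{Proof of Theorem \ref{thm2}}\label{Sec4}

We now assume (A1)--(A3). The first lemma builds barriers from an inequality that holds only almost everywhere. The difficulty lies in the supersolution property: at a point where $u_-$ is not differentiable, the nearby values of $a$ may be far from the value of $A$ at the test momentum.

\begin{lem}\label{blow}
For every real $\lambda<\lambda_*$ there is $\psi\in\Lip(M)$ such that
\begin{equation}\label{subr}
H(x,Du_-+rD\psi,u_--r)\leq-\lambda r\quad\text{for a.e. }x\text{ and all small }r>0,
\end{equation}
and such that \eqref{barrier} holds for $z=\delta e^{-\psi}$ and all small $\delta>0$.
\end{lem}
\begin{proof}
Choose $\lambda'>\lambda$, $\zeta>0$ and $w\in\Lip(M)$ with
\begin{equation}\label{ae}
H_-(x,Dw)\leq\zeta\,(a(x)-\lambda')\quad\text{a.e.},
\end{equation}
and set $\psi:=(w-u_-)/\zeta$.

\medskip
\noindent{\bf Step 1.} For $0<r\leq\zeta$, the covector $Du_-+rD\psi$ is a convex combination of $Du_-$ and $Dw$. Hence $H_-(x,Du_-+rD\psi)\leq r(a(x)-\lambda')$, outside a null set independent of $r$. Moreover, $A(x,Du_-+rD\psi)\to a(x)$ uniformly as $r\to0$. Now \eqref{taylor} gives \eqref{subr}. Since $D(u_--z)=Du_-+zD\psi$, the choice $r=z(x)$ gives the second inequality in \eqref{barrier} almost everywhere. By Lemma \ref{smooth}, it holds in the viscosity sense.

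\medskip
\noindent{\bf Step 2.} Let $p\in D^-(u_-+z)(x_0)$ and $r:=z(x_0)$, and suppose that
\begin{equation}\label{contra}
H(x_0,p,u_-(x_0)+r)<\lambda r.
\end{equation}
We shall reach a contradiction for small $\delta$. The constants below do not depend on $x_0$, $p$ or $\delta$. Set $h:=H_-(x_0,\cdot)$. Then $|p|\leq C$ and $h(p)\leq Cr$.

We work in normal coordinates centered at $x_0$. Along some sequence $\tau\to0^+$, the limits
\[U(y):=\lim\frac{u_-(\tau y)-u_-(0)}{\tau},\qquad\Psi(y):=\lim\frac{\psi(\tau y)-\psi(0)}{\tau}\]
exist locally uniformly on $T_{x_0}M$. They are $C$-Lipschitz and vanish at $0$, and $U$ solves $h(DU)=0$. Since $p\in D^-(u_-+z)(x_0)$,
\begin{equation}\label{Ylow}
Y(y):=U(y)-p\cdot y\geq r\Psi(y)\geq-Cr|y|.
\end{equation}
Let $h^*$ be the Legendre transform of $h$. The Hopf--Lax formula for convex Hamiltonians and Lipschitz data \cite{BE} gives
\[U(y)=\min_v\{U(y-tv)+th^*(v)\}\quad\text{for all }t>0.\]
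Taking $y=0$ and $t=1$, we find $v$ with $U(-v)=-h^*(v)$. The superlinearity of $h^*$ gives $|v|\leq C$. For $t\in[0,1]$, the same formula yields $U(-tv)\leq U(-v)+(1-t)h^*(v)=-th^*(v)$. Therefore
\begin{equation}\label{Yup}
Y(-tv)\leq t\big(p\cdot v-h^*(v)\big)\leq t\,h(p)\leq Cr.
\end{equation}
Combining \eqref{Ylow} with \eqref{Yup} at $t=1$, we get
\begin{equation}\label{hp}
h(p)\geq r\Psi(-v)\geq-Cr.
\end{equation}
It remains to bound $\Psi(-v)$ from below more precisely.

\medskip
\noindent{\bf Step 3.} We compare $a$ with $A(x_0,p)$ by using convexity at a lower value of $u$. Set $\sigma:=r^{1/3}$ and take $\xi\in\partial_pH(x_0,p,u_-(x_0)-\sigma)$, so that $|\xi|\leq C$. By \eqref{taylor}, for a.e.\ $x$ near $x_0$,
\begin{align*}
-\sigma a(x)&\geq H(x,Du_-(x),u_-(x)-\sigma)-\sigma\omega(\sigma)\\
&\geq H(x_0,p,u_-(x_0)-\sigma)+\xi\cdot(Du_-(x)-p)-\sigma\omega(\sigma)-o(1)\\
&\geq h(p)-\sigma A(x_0,p)+\xi\cdot(Du_-(x)-p)-2\sigma\omega(\sigma)-o(1),
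\end{align*}
where $o(1)\to0$ as $x\to x_0$. On the other hand, \eqref{ae} gives
\[v\cdot Dw(x)-h^*(v)\leq h(Dw(x))\leq\zeta\,(a(x)-\lambda')+o(1).\]
We eliminate $a(x)$ between these inequalities and use $h(p)\geq-Cr$. The result is affine in $(Du_-,Dw)$ with constant coefficients, so it passes to the blow-up limit. With $X:=U+\zeta\Psi$, we obtain
\begin{equation}\label{lin}
\frac{v\cdot DX-h^*(v)}{\zeta}+\frac{\xi\cdot DY}{\sigma}\leq A(x_0,p)-\lambda'+2\omega(\sigma)+\frac{Cr}{\sigma}
\end{equation}
in the sense of distributions.

Mollify \eqref{lin}, evaluate it at $y=s\xi-tv$, and average over $(s,t)\in[0,\sigma]\times[0,1]$. Then let the mollification parameter tend to zero. The first term on the left becomes
\begin{align*}
\frac1{\zeta\sigma}\int_0^\sigma\big(X(s\xi)-X(s\xi-v)-h^*(v)\big)\,ds
&\geq\frac{-X(-v)-h^*(v)}{\zeta}-C\sigma\\
&=-\Psi(-v)-C\sigma.
\end{align*}
By \eqref{Ylow} and \eqref{Yup}, the second term becomes
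\[\frac1{\sigma^2}\int_0^1\big(Y(\sigma\xi-tv)-Y(-tv)\big)\,dt\geq-\frac{Cr}{\sigma^2}=-C\sigma.\]
Hence $\Psi(-v)\geq\lambda'-A(x_0,p)-2\omega(\sigma)-C\sigma$. By \eqref{taylor} and \eqref{hp},
\[H(x_0,p,u_-(x_0)+r)\geq r\big(\lambda'-2\omega(\sigma)-C\sigma-\omega(r)\big).\]
For small $\delta$ this contradicts \eqref{contra}.
\end{proof}

We turn to the estimates involving $\ol\lambda$. By convexity,
\begin{equation}\label{subg}
H_-(x,q)\geq\langle q-p,v\rangle\quad\text{for all }(x,p,v)\in K\text{ and }q\in T_x^*M.
\end{equation}

\begin{lem}\label{avg}
For every $\kappa>\ol\lambda$ there are $\nu\in\Mm$ and $\eta\in(0,1)$ such that every $\phi\in C^1(M)$ with $H_-(x,D\phi)\leq\eta$ satisfies $\int_KA(x,D\phi(x))\,d\nu\leq\kappa$.
\end{lem}
\begin{proof}
Choose $\nu\in\Mm$ with $\int_K\max_{P(x,v)}A(x,\cdot)\,d\nu<\kappa$. For $(x,p,v)\in K$ put
\[E(q):=|H_-(x,q)|+H_-(x,q)-\langle q-p,v\rangle.\]
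By \eqref{subg}, $E\geq0$, and $E(q)=0$ exactly when $q\in P(x,v)$. By compactness, the functions
\[A_j(x,p,v):=\max\{A(x,q)-jE(q):\ H_-(x,q)\leq1\}\]
are upper semicontinuous and decrease to $\max_{P(x,v)}A(x,\cdot)$ as $j\to+\infty$. They satisfy $|A_j|\leq\Lambda$. Fix $j$ with $\int_KA_j\,d\nu<\kappa$. If $H_-(x,D\phi)\leq\eta<1$, then \eqref{closed} gives $\int_KE(D\phi(x))\,d\nu\leq2\eta$. Thus
\[\int_KA(x,D\phi)\,d\nu\leq\int_KA_j\,d\nu+2j\eta,\]
which is at most $\kappa$ if $\eta$ is small.
\end{proof}

\begin{lem}\label{lower}
For every $\kappa>\ol\lambda$ there is $\Delta>0$ with the following property. If $\varphi<u_-$ and $\limsup_{t\to+\infty}\|T_t\varphi-u_-\|_\infty<\Delta$, then there is $C>0$, depending on $\varphi$, such that
\[\sup_{s\geq t}\|T_s\varphi-u_-\|_\infty\geq C^{-1}e^{-\kappa t}\quad\text{for all large }t.\]
\end{lem}
\begin{proof}
Fix $\kappa'\in(\ol\lambda,\kappa)$, and let $\nu$ and $\eta$ be given by Lemma \ref{avg} for $\kappa'$. Choose $\Delta\in(0,1)$ with $\Lambda\Delta<\eta$ and $\kappa'+\omega(\Delta)\leq\kappa$. Since $T_t$ preserves order, it suffices to treat $\varphi=u_--\delta$ with $\delta>0$. Let $w$ be as in Lemma \ref{env}, and set $z:=u_--w$. By \eqref{gap} and the hypothesis, there is $t_1>0$ such that $\delta e^{-\Lambda t}\leq z\leq\Delta$ for $t\geq t_1$. We estimate $\int_K\ln z(x,t)\,d\nu$.

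Fix $t_2>t_1$. Let $w^n$ and $u^n$ be the approximations of $w$ and $u_-$ given by Lemma \ref{smooth}, and put $z^n:=u^n-w^n$. All errors below are uniform on $M\times[t_1,t_2]$. The second inequality of Lemma \ref{env} gives $H_-(x,Dw^n)\leq\Lambda\Delta+o(1)\leq\eta$ for large $n$. The first one, together with \eqref{taylor} and \eqref{subg}, gives for $(x,p,v)\in K$
\begin{align*}
z^n_t&\geq H_-(x,Dw^n)-z\big(A(x,Dw^n)+\omega(\Delta)\big)-o(1)\\
&\geq\langle Du^n-p,v\rangle-\langle Dz^n,v\rangle-z^n\big(A(x,Dw^n)+\omega(\Delta)\big)-o(1).
\end{align*}
We have $\langle Du^n-p,v\rangle\leq H_-(x,Du^n)\leq o(1)$, and the left side has $\nu$-integral zero. It therefore tends to $0$ in $L^1(\nu)$. Also, $\int_K\langle D\ln z^n,v\rangle\,d\nu=0$ by \eqref{closed}. Dividing by $z^n$, integrating, and using Lemma \ref{avg}, we find
\[\frac d{dt}\int_K\ln z^n(x,t)\,d\nu\geq-\kappa'-\omega(\Delta)-o(1).\]
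Integrating in time and letting $n\to+\infty$ gives
\[\ln\max_Mz(\cdot,t_2)\geq\int_K\ln z(x,t_1)\,d\nu-\kappa(t_2-t_1).\]
Since $\max_Mz(\cdot,t_2)=\sup_{s\geq t_2}\|T_s\varphi-u_-\|_\infty$, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
Statement (1) follows from Lemmas \ref{blow} and \ref{bar}. In the situation of (2), exponential stability gives $\sup_{s\geq t}\|T_s\varphi-u_-\|_\infty\leq C\|T_t\varphi-u_-\|_\infty$ for large $t$. Thus (2) follows from Lemma \ref{lower} on letting $\kappa$ decrease to $\ol\lambda$. For (3), apply that lemma with $\kappa\in(\ol\lambda,0)$. Its conclusion is incompatible with a bounded orbit, so no $\varphi<u_-$ satisfies its hypothesis.

It remains to prove \eqref{chain}. Let $\lambda<\ul\lambda$, and choose $\phi$ and $N$ by Lemma \ref{dual} so that $A-\langle q,v\rangle>\lambda$ on $K$. Let $w:=u_-+\zeta\psi$, with $\psi$ as in \eqref{qpsi}. Lemma \ref{expand} (1) with $p=Du_-(x)$ and $r=-\zeta$ gives $H(x,Dw,u_--\zeta)\leq-\lambda\zeta$ a.e.\ for small $\zeta>0$. By \eqref{taylor}, $H_-(x,Dw)\leq\zeta(a-\lambda+o(1))$ as $\zeta\to0^+$. Hence $\ul\lambda\leq\lambda_*$.

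If $\lambda<\lambda_*$, then \eqref{subr} shows that $c(-r)\leq-\lambda r$ for small $r>0$. This gives the second inequality in \eqref{chain}.

Finally, let $\kappa>\ol\lambda$, and take $\nu$ and $\eta$ from Lemma \ref{avg}. Let $w^n$ be smooth approximations of a solution of \eqref{cell} with $\ep=-r$, where $0<2\Lambda r<\eta$. Then $H_-(x,Dw^n)\leq\eta$ for large $n$. Moreover, $\int_KH_-(x,Dw^n)\,d\nu\geq0$ by \eqref{subg} and \eqref{closed}. Therefore
\[c(-r)+o(1)\geq\int_KH(x,Dw^n,u_--r)\,d\nu\geq-r\big(\kappa+\omega(r)\big),\]
which proves the last inequality in \eqref{chain}.\qed

\subsection{Proof of Corollary \ref{cor}}
For $(x,p,v)\in K$, the set $P(x,v)$ is convex, contains $p$, and lies in $\{H_-(x,\cdot)=0\}$. By (A4), $A(x,\cdot)$ is constant on it. Thus $\ol\lambda=\ul\lambda$, and equality holds throughout \eqref{chain}. By Theorem \ref{thm2} (2), any exponent of stability is at most $\ol\lambda$, so exponential stability forces $D^-c(0)>0$. The other assertions follow directly from Theorem \ref{thm2} (1)--(3).\qed

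\subsection{Proof of Proposition \ref{ex}}

\noindent{\bf Part (1).} Let $M=\R/\Z$. Take $a\in C^\infty(M)$ with $a=-1$ near $0$ and $\int_Ma\,dx=8$, and put $k:=\|a-8\|_\infty\geq9$. Choose $\theta,\chi\in C_c^\infty(\R)$ with $|\theta|\leq1$, $\theta(u)=u$ for $|u|\leq\frac12$, and $\chi(p)=p$ for $|p|\leq k+1$. Choose a smooth convex $g\geq0$ that vanishes exactly on $[-k,k]$ and satisfies $g''\geq|\chi''|$. Then
\[H_0(x,p,u):=g(p)+\theta(u)\big(a(x)+\chi(p)\big)\]
is smooth and satisfies (A1)--(A3), and $u_-=0$ is a solution. By convexity,
\begin{equation}\label{H0}
H_0(x,p,u)\geq u\,(a(x)+p)\quad\text{for }|u|\leq\tfrac12,\text{ with equality if }|p|\leq k.
\end{equation}
A periodic primitive of $8-a$ solves \eqref{cell} with $c(\ep)=8\ep$ for $|\ep|\leq\frac12$.

Let $b\geq0$ be a nonzero smooth function supported in $\{a=-1\}$, with $b\leq1$ and $|b'|\leq1$. As long as $\delta e^{t/2}\leq\frac12$, the function $u=\delta e^{t/2}b$ satisfies
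\[u_t+H_0(x,u_x,u)=u\big(u_x-\tfrac12\big)\leq0.\]
Hence, for every small $\delta>0$, $T_t(\delta b)\geq b/2$ at some time. So $u_-$ is unstable.

\medskip
\noindent{\bf Part (2).} On $\R/2\pi\Z$, let $H(x,p,u):=p^3(p-\sin x)+u\cos2x$. For $\eta>0$, let $w$ be a periodic primitive of $\sin x+2\ep\sin x/(\sin^2x+\eta)$. Then
\[H(x,w',\ep)=\ep\Big(1-\frac{2\eta\sin^2x}{\sin^2x+\eta}\Big)+O_\eta(\ep^2).\]
The value $c(\ep)$ lies between the minimum and the maximum of the left side. Thus $|c(\ep)-\ep|\leq2\eta|\ep|+O_\eta(\ep^2)$ for every $\eta$, and $c'(0)=1$.

Take a nonzero smooth $b\geq0$ supported in $\{\cos2x\leq-\frac12\}$. Then $|b'|^2\leq Cb$. With $s=\delta e^{t/4}\leq1$, the function $u=sb$ satisfies $u_t+H(x,u_x,u)\leq sb\,(Cs^2-\frac14)$. It is a subsolution until $s$ reaches a value independent of $\delta$, so $u_-=0$ is unstable.

\medskip
\noindent{\bf Part (3).} Let $f_1,f_2\in C(\R/\Z)$ be positive away from $0$, and suppose that near $0$
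\[f_1(x)=\begin{cases}x/100,&x\geq0,\\|x|^{1/2},&x\leq0,\end{cases}\qquad f_2(x)=x^2.\]
With $H_0$ as in Part (1), set
\[H_i(x,p,u):=H_0(x,p,u)+\max\{-p,-f_i(x)\},\qquad i=1,2.\]
Both Hamiltonians satisfy (A1)--(A3), have the solution $u_-=0$, and have the same derivative in $u$. For both,
\[K=\{(x,0,-1):x\in M\}\cup\{(0,0,v):-1\leq v\leq0\},\]
with $P(0,0)=[0,k]$ and $P(x,v)=\{0\}$ for $v<0$.

\medskip
\noindent{\bf Stability for $H_1$.} Let $\psi$ be a periodic primitive of $8-a$, and let $z=\delta e^{-\psi}$. For small $\delta$, \eqref{H0} gives
\[H_1(x,z',z)\geq-z'+z(a+z')=z(8+z')\geq7z.\]
So $\delta e^{-7t-\psi}$ is a supersolution of the evolution equation.

For the lower barrier, put
\[\Phi(x):=\int_0^x(a-1)\,dy,\qquad\ell:=\tfrac12(e^7-1)\delta,\qquad r:=\delta^{3/2}.\]
Define $z=z_\delta\in\Lip(M)$ by $z=\delta e^{\Phi}$ on $[\ell,1-r]$, and by affine interpolation on the arc $[-r,\ell]$. Since $\Phi(1)=7$, the slope on this arc is $-2+o(1)$ as $\delta\to0$. By \eqref{H0},
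\[H_1(x,-z',-z)=\max\{z',-f_1\}+z(z'-a)\quad\text{a.e.}\]
On $(-r,\ell)$ the right side is at most $(-1+o(1))z$.

On $(\ell,1-r)$ we have $z'=(a-1)z$, and we claim that $z'\geq-f_1$. Near the left end, $f_1\geq\ell/100\geq2\delta\geq2z=-z'$. Near the right end, $f_1\geq\delta^{3/4}$ while $z'=O(\delta)$. Elsewhere $f_1$ is bounded below by a positive constant. This proves the claim, so the right side equals $(-1+z')z$ on $(\ell,1-r)$.

Thus $H_1(x,-z',-z)\leq-z/2$ a.e.\ for small $\delta$. Furthermore, $C^{-1}\delta\leq z_\delta\leq C\delta$. The function $z_\delta(x)$ is also Lipschitz in $(x,\delta)$, because the arc has length $O(\delta)$ and the derivative of its slope with respect to $\delta$ is $O(\delta^{-1/2})$. For a small fixed $\eta>0$, the function $-z_{\delta e^{-\eta t}}$ is therefore an a.e.\ subsolution of the evolution equation, and hence a viscosity subsolution. Comparison with the two barriers gives exponential stability.

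\medskip
\noindent{\bf The critical value for $H_1$.} Suppose that $c(-\delta)\leq\delta/2$ for a small $\delta>0$, and let $w$ solve \eqref{cell} with $\ep=-\delta$. By \eqref{H0},
\[\max\{-w',-f_1\}-\delta(a+w')\leq\frac\delta2\quad\text{a.e.}\]
The first entry of the maximum gives $w'\geq-\delta(a+\frac12)/(1+\delta)$ on $M$. The second gives $w'\geq\frac12-\frac{x}{100\delta}$ on $[0,50\delta]$. Using the second bound on this interval and the first elsewhere, we get
\[0=\int_Mw'\,dx\geq\frac{25}2\delta-\frac{17}2\delta-O(\delta^2)>0,\]
a contradiction. Hence $c(-\delta)>\delta/2$ for all small $\delta>0$.

\medskip
\noindent{\bf Instability for $H_2$.} Suppose that $u_-$ is Lyapunov stable. Apply Lemma \ref{env} to $\varphi=-\delta$, and restrict $w$ to a suitable fixed time. By \eqref{gap}, we obtain Lipschitz functions $z>0$ of arbitrarily small sup norm with $H_2(x,-z',-z)\leq0$ a.e. Fix $x_0\in(0,\frac18]$ such that $a=-1$ and $f_2=x^2$ on $[-x_0,0]$. By \eqref{H0}, $z'\leq-1+x^2/z$ a.e.\ on this interval. So $z'\leq-\frac34$ wherever $z\geq|x|/2$. Starting from $z(0)>0$ and moving to the left, we see that $z>|x|/2$ on all of $[-x_0,0]$. Thus $\|z\|_\infty\geq x_0/2$, a contradiction.\qed

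\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{Sec5}

In this section we do not use (A2)--(A4).

\begin{lem}\label{nec}
If $\ep\neq0$ and $\ep\,\hat c(\ep)\leq0$, then $\|T_t(u_-+\ep)-u_-\|_\infty\geq|\ep|$ for all $t\geq0$.
\end{lem}
\begin{proof}
Let $\ep>0$. For every $c>0$, equation \eqref{Hc} has a subsolution $w$ with $\max(w-u_-)=\ep$. By (A1), $w-c(e^{\Lambda t}-1)/\Lambda$ is a subsolution of the evolution equation, and it starts below $u_-+\ep$. Hence
\[\max_M\big(T_t(u_-+\ep)-u_-\big)\geq\ep-\frac c\Lambda(e^{\Lambda t}-1).\]
Let $c\to0^+$. For $\ep<0$, use supersolutions with $c\to0^-$ in the same way.
\end{proof}

\begin{lem}\label{perron}
Let $\ep>0$. If $\hat c(-\ep)<0<\hat c(\ep)$, then \eqref{se} has a Lipschitz subsolution $\ul w$ and a Lipschitz supersolution $\ol w$ such that
\[u_--\ep\leq\ul w<u_-<\ol w\leq u_-+\ep.\]
\end{lem}
\begin{proof}
Choose $0<c<\min\{\hat c(\ep),\Lambda\ep\}$. Consider the subsolutions $w$ of \eqref{Hc} with $u_-+c/\Lambda\leq w\leq u_-+\ep$. This family contains $u_-+c/\Lambda$. The upper semicontinuous envelope $\ol w$ of its supremum again belongs to it, and is thus Lipschitz. Since $c<\hat c(\ep)$, we must have $\max(\ol w-u_-)<\ep$. If $\ol w$ were not a supersolution of \eqref{Hc}, the local construction in Perron's method \cite{I} would raise it by an arbitrarily small amount to a larger subsolution. That construction uses only the continuity of $H$, and it would contradict maximality. So $\ol w$ solves \eqref{Hc}. As $c>0$, it is a supersolution of \eqref{se}.

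Next, choose $\max\{\hat c(-\ep),-\Lambda\ep\}<c<0$. Consider the supersolutions of \eqref{Hc} lying between $u_--\ep$ and $u_-+c/\Lambda$. This family contains $u_-+c/\Lambda$, and the lower semicontinuous envelope $w$ of its infimum belongs to it. Since $c>\hat c(-\ep)$, we have $\min(w-u_-)>-\ep$. By the same construction and minimality, the upper semicontinuous envelope $\ul w$ of $w$ is a subsolution of \eqref{Hc}. It is therefore a Lipschitz subsolution of \eqref{se}, and $u_--\ep\leq\ul w\leq u_-+c/\Lambda<u_-$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}.}
Necessity follows from Lemma \ref{nec}. Conversely, assume that $\ep\,\hat c(\ep)>0$ for $0<|\ep|\leq\ep_0$. Fix $\ep\in(0,\ep_0]$, and take $\ul w$ and $\ol w$ from Lemma \ref{perron}. By comparison and the semigroup property, $T_t\ul w$ is nondecreasing and $T_t\ol w$ is nonincreasing in $t$. The set $\{\varphi:\ul w\leq\varphi\leq\ol w\}$ is thus a forward invariant neighborhood of $u_-$, contained in the closed ball of radius $\ep$. Since $\ep$ is arbitrary, $u_-$ is Lyapunov stable.

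The decreasing limit $w_\infty$ of $T_t\ol w$ is the upper half-relaxed limit of the solutions $T_{t+n}\ol w$ as $n\to+\infty$. Hence it is a subsolution of \eqref{se}, and $u_-\leq w_\infty\leq u_-+\ep$. If $\ep':=\max(w_\infty-u_-)$ were positive, we would have $\hat c(\ep')\leq0$, contrary to our assumption. So $w_\infty=u_-$.

Likewise, the increasing limit of $T_t\ul w$ is a supersolution between $u_--\ep$ and $u_-$. It equals $u_-$ because $\hat c<0$ on $[-\ep,0)$. By Dini's theorem both limits are uniform. Consequently $T_t\varphi\to u_-$ uniformly whenever $\ul w\leq\varphi\leq\ol w$.\qed

\medskip

For Theorem \ref{thm4}, we show that the boundary of an invariant lower set contains a stationary solution.

\begin{lem}\label{edge}
Assume the hypotheses of Theorem \ref{thm4}. Let $\cD$ be a nonempty proper subset of $C(M)$ such that
\begin{itemize}
\item[(1)] if $\varphi\in\cD$ and $\varphi'\leq\varphi$, then $\varphi'\in\cD$;
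\item[(2)] $\varphi\in\cD$ if and only if $T_1\varphi\in\cD$.
\end{itemize}
Then \eqref{se} has a solution $w$ such that $w-\eta\in\cD$ and $w+\eta\notin\cD$ for all $\eta>0$.
\end{lem}
\begin{proof}
Define $\rho(\varphi):=\sup\{r\in\R:\varphi+r\in\cD\}$. This function is finite and nonincreasing, and $\rho(\varphi+r)=\rho(\varphi)-r$. Hence it is $1$-Lipschitz. With $m:=\rho(0)$,
\begin{equation}\label{rho}
m-\max\varphi\leq\rho(\varphi)\leq m-\min\varphi.
\end{equation}
We need a solution $w$ with $\rho(w)=0$.

\medskip
\noindent{\bf Step 1.} Fix $S>\max\{\Lambda,\|H(\cdot,0,0)\|_\infty\}$ and put $\beta:=\Lambda+S+1$. Let $R>|m|$ be a constant to be chosen below, and write $[r]_R:=\max\{-R,\min\{r,R\}\}$. For $(\varphi,s)\in C(M)\times[-S,S]$, the equation
\[\beta w+H(x,Dw,w)-s(1+|w|)=\beta[\varphi]_R\quad\text{in }M\]
is coercive, and its left side increases in $w$ with slope at least $1$. It has a unique solution $\mathcal V(\varphi,s)$, which depends continuously on $(\varphi,s)$ by comparison. These solutions are uniformly bounded and equi-Lipschitz. By Schauder's theorem, the map
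\[(\varphi,s)\mapsto\big(\mathcal V(\varphi,s),[s+\rho(\varphi)]_S\big)\]
has a fixed point $(w,s)$. Thus
\begin{equation}\label{fix}
H(x,Dw,w)=s(1+|w|)+\beta([w]_R-w),\qquad s=[s+\rho(w)]_S.
\end{equation}

\medskip
\noindent{\bf Step 2.} Suppose that $\rho(w)>0$. Then $s=S$, and $\min w<m<R$ by \eqref{rho}. At a minimum point of $w$ we have $[w]_R\geq w$, so \eqref{fix} gives $H(x,0,w)\geq S(1+|w|)$. This contradicts the choice of $S$. If $\rho(w)<0$, then $s=-S$ and $\max w>-R$, and we reach a contradiction at a maximum point. Hence $\rho(w)=0$.

By \eqref{rho} and the connectedness of $M$, the function $w$ takes the value $m$. Since $|[w]_R-w|\leq|w|$, the growth condition and \eqref{fix} give $|Dw|\leq C_1(1+|w|)$ a.e., with $C_1$ independent of $R$. Therefore
\[1+\|w\|_\infty\leq(1+|m|)e^{C_1\diam M}.\]
We choose $R$ equal to the right side. Then $[w]_R=w$, and $H(x,Dw,w)=s(1+|w|)$.

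\medskip
\noindent{\bf Step 3.} Suppose that $s\neq0$, and let $\eta:=|s|/(\Lambda+2)$. If $s>0$, then $w+\eta(1-2t)$ is a supersolution of the evolution equation for $t\in[0,1]$, so $T_1(w+\eta)\leq w-\eta$. If $s<0$, then $w-\eta(1-2t)$ is a subsolution, so $w+\eta\leq T_1(w-\eta)$. Since $w-\eta\in\cD$, properties (1) and (2) give $w+\eta\in\cD$ in both cases. This contradicts $\rho(w)=0$. Hence $s=0$, and $w$ solves \eqref{se}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm4}.}
Lemma \ref{nec} shows that (1) implies (2). Assume (2). Then $u_-$ is asymptotically stable by Theorem \ref{thm3}. By the definition of $\hat c$, no solution $w$ of \eqref{se} can have $\max(w-u_-)>0$ or $\min(w-u_-)<0$. So $u_-$ is the only solution, and (3) holds.

Finally, suppose that $u_-$ is asymptotically stable but that its basin is not $C(M)$. We construct a Lyapunov unstable solution. Fix $\delta>0$ such that $u_-\pm\delta$ belong to the basin, and set
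\begin{align*}
\cD_1&:=\Big\{\varphi:\ \limsup_{t\to+\infty}\max_M(T_t\varphi-u_-)\leq0\Big\},\\
\cD_2&:=\Big\{\varphi:\ \liminf_{t\to+\infty}\min_M(T_t\varphi-u_-)<0\Big\}.
\end{align*}
Both sets have properties (1) and (2) of Lemma \ref{edge}. Moreover, $u_-+\delta\in\cD_1$ and $u_--\delta\notin\cD_2$. The basin equals $\cD_1\setminus\cD_2$, so one of the following cases occurs.

\medskip
\noindent{\bf Case 1.} $\cD_1\neq C(M)$. Let $w$ be the solution given by Lemma \ref{edge} for $\cD_1$. Since $w+\eta\notin\cD_1$ for all $\eta>0$, we have $\max(w-u_-)\geq\delta$. Since $w-\eta\in\cD_1$,
\[\liminf_{t\to+\infty}\|T_t(w-\eta)-w\|_\infty\geq\delta\quad\text{for every }\eta>0.\]

\medskip
\noindent{\bf Case 2.} $\cD_2\neq\emptyset$. Let $w$ be the solution given by Lemma \ref{edge} for $\cD_2$. Since $w-\eta\in\cD_2$ for all $\eta>0$, we have $\min(w-u_-)\leq-\delta$. Since $w+\eta\notin\cD_2$,
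\[\liminf_{t\to+\infty}\|T_t(w+\eta)-w\|_\infty\geq\delta\quad\text{for every }\eta>0.\]

In both cases $w$ is Lyapunov unstable. Thus (3) implies (1). The last assertion of the theorem follows, since a globally asymptotically stable solution is the only solution.\qed

\begin{thebibliography}{99}

\bibitem{BE} M. Bardi and L. C. Evans, \emph{On Hopf's formulas for solutions of Hamilton--Jacobi equations}, Nonlinear Anal. 8 (1984), 1373--1381.

\bibitem{B} G. Barles, \emph{Solutions de viscosit\'e des \'equations de Hamilton--Jacobi}, Springer, 1994.

\bibitem{BCPR} H. Berestycki, I. Capuzzo Dolcetta, A. Porretta and L. Rossi, \emph{Maximum principle and generalized principal eigenvalue for degenerate elliptic operators}, J. Math. Pures Appl. 103 (2015), 1276--1293.

\bibitem{CGT} F. Cagnetti, D. Gomes and H. V. Tran, \emph{Aubry--Mather measures in the nonconvex setting}, SIAM J. Math. Anal. 43 (2011), 2601--2629.

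\bibitem{C} F. H. Clarke, \emph{Optimization and nonsmooth analysis}, Wiley, 1983.

\bibitem{DH} E. N. Dancer and P. Hess, \emph{Stability of fixed points for order-preserving discrete-time dynamical systems}, J. Reine Angew. Math. 419 (1991), 125--139.

\bibitem{FM} A. Fathi and E. Maderna, \emph{Weak KAM theorem on non compact manifolds}, NoDEA Nonlinear Differential Equations Appl. 14 (2007), 1--27.

\bibitem{I} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem{IWWY} H. Ishii, K. Wang, L. Wang and J. Yan, \emph{Hamilton--Jacobi equations with their Hamiltonians depending Lipschitz continuously on the unknown}, arXiv:2108.11216.

\bibitem{JYZ} L. Jin, J. Yan and K. Zhao, \emph{On the inhomogeneous discounted Hamilton--Jacobi equations}, arXiv:2605.05670.

\bibitem{JMT} W. Jing, H. Mitake and H. V. Tran, \emph{Generalized ergodic problems: existence and uniqueness structures of solutions}, J. Differential Equations 268 (2020), 2886--2909.

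\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished, 1987.

\bibitem{Ma} H. Matano, \emph{Existence of nontrivial unstable sets for equilibriums of strongly order-preserving systems}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30 (1984), 645--673.

\bibitem{NY} P. Ni and J. Yan, \emph{A PDE formulation of Lyapunov stability for contact-type Hamilton--Jacobi equations}, arXiv:2604.24329.

\bibitem{RWY} Y. Ruan, K. Wang and J. Yan, \emph{Lyapunov stability and uniqueness problems for Hamilton--Jacobi equations without monotonicity}, arXiv:2501.08556.

\bibitem{Si} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem{Ta} P. Tak\'a\v c, \emph{Convergence to equilibrium on invariant $d$-hypersurfaces for strongly increasing discrete-time semigroups}, J. Math. Anal. Appl. 148 (1990), 223--244.

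\bibitem{XYZ} Y. Xu, J. Yan and K. Zhao, \emph{Stability of solutions to contact Hamilton--Jacobi equation on the circle}, arXiv:2401.14679.

\end{thebibliography}

\end{document}
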